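\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\ee{\mathrm{e}}
\def\one{\mathbf{1}}
\def\MC{\mathcal{C}}
\def\MD{\mathcal{D}}
\def\MX{\mathcal{X}}
\def\ML{\mathcal{L}}

\newtheorem{prob}{Problem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{roundlem}{Rounding Lemma}
\newtheorem*{treelem}{Tree Lemma}
\newtheorem*{reslem}{Residue Lemma}
\newtheorem*{starlem}{Star Lemma}
\newtheorem*{mss}{Marcus--Spielman--Srivastava Theorem}
\newtheorem*{cor}{Corollary}

\begin{document}
\title{Highly connected regular graphs are supermagic,\\ barring two obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular graph with $m$ edges is supermagic if its edges can be numbered
$1,\ldots,m$ so that the numbers at every vertex have the same sum. The problem
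of determining these graphs goes back to work of Sedl\'a\v{c}ek and Stewart in
the 1960s. We solve it for all regular graphs whose edge-connectivity exceeds an
absolute constant. Such a graph is supermagic unless it has odd degree and order
divisible by four, or it is a bipartite graph with one edge added inside each part.
\end{abstract}

\section{Introduction}
The rows and columns of a magic square all have one common total. If we read
rows and columns as vertices, and cells as edges, then the square numbers the
edges of a complete bipartite graph so that every vertex receives the same
total. It is natural to ask which other graphs can be numbered in this way.

All graphs here are finite and simple. A \emph{labeling} of a graph with $m$
edges puts the numbers $1,\ldots,m$ on its edges, using each number once. The
\emph{vertex sum} at $v$ is the total of the labels on the edges at $v$. A regular
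graph is \emph{supermagic} if some labeling makes all vertex sums equal.

In 1963, Sedl\'a\v{c}ek~\cite{Sed63} asked when equal vertex sums can be achieved
with distinct positive edge weights, not necessarily consecutive. This question
was answered by Doob~\cite{Doo78} for regular graphs, and by Jezn\'y and
Trenkler~\cite{JT83} and Jeurissen~\cite{Jeu88} in general. The version with
consecutive labels, introduced by Stewart~\cite{Ste66,Ste67}, has remained open
even for regular graphs.

\begin{prob}\label{prob}
Which regular graphs are supermagic?
\end{prob}

Two obstructions are easy to see. In a $d$-regular graph on $n$ vertices the
common sum must be $d(m+1)/2$, which is an integer only if $d$ is even or
$n\equiv2\pmod 4$. Next, call a graph \emph{exceptional} if its vertices can be
split into two parts with exactly one edge inside each part. If the graph is
regular, then the parts have the same size, so equal vertex sums would force
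these two edges to have the same label.

Earlier work on Problem~\ref{prob} concerns graphs with special structure.
Stewart~\cite{Ste67} determined the supermagic complete graphs.
Ivan\v{c}o~\cite{Iva00} did the same for regular complete multipartite graphs and
for hypercubes. Hartsfield and Ringel~\cite{HR90} labeled along two Hamilton
cycles to handle the bipartite graphs that decompose into two such cycles.
Ivan\v{c}o~\cite{Iva07} extended this to bipartite graphs that decompose into two
connected $2k$-factors, and applied it to dense bipartite graphs. Bezegov\'a and
Ivan\v{c}o~\cite{BI10} carried the problem over to irregular graphs, calling a
graph \emph{degree-magic} if some labeling has sum $d(v)(m+1)/2$ at each vertex~$v$.

One can also ask how nearly equal the sums can be made. Cheng~\cite{Che06} used
trails and Euler tours to get approximately equal sums in connected regular
graphs. Yu, Zhang, and Ge~\cite{YZG19} met the same question when balancing access
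to distributed storage, and they asked for the least possible variance of the
vertex sums in regular graphs of large girth~\cite[Question~3.8]{YZG19}.

We prove that there is an absolute constant $K$ such that the two obstructions
above are the only ones for $K$-edge-connected regular graphs. This solves
Problem~\ref{prob} for all connected vertex-transitive graphs of degree at least
$K$, and for almost all $d$-regular graphs for each fixed $d\ge K$. More
generally, for every $K$-edge-connected graph, regular or not, we determine which
vectors close to the average occur as vertex sums. This characterizes the
degree-magic graphs among them, and it answers the question of Yu, Zhang, and Ge
for $K$-edge-connected regular graphs of every girth.

\section{Main Result}
For $v\in V$, let $\one_v\in\R^V$ be the corresponding unit vector. For a vector
$\xi$ and a set $S$ of its coordinates, let $\xi(S)=\sum_{v\in S}\xi(v)$. We use
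several auxiliary loopless multigraphs on $V$, each with a fixed orientation. For
such a multigraph $J$, let $d_J(S)$ count the edges with exactly one end in $S$.
The \emph{boundary} of a function $y$ on $E(J)$ is
\[
\partial y=\sum_{uw\in E(J)}y(uw)(\one_u-\one_w).
\]
Note that $|\partial y(S)|\le\|y\|_\infty\, d_J(S)$. An integer vector is the
boundary of an integer function exactly when it sums to zero on each component of $J$.

A \emph{link} in a graph is a path $uvw$ with two edges. We regard a set of
edge-disjoint links as a multigraph, in which $uvw$ is an edge from $u$ to $w$.
To give this link the \emph{value} $y$ is to put $y$ on $uv$ and $-y$ on $vw$.
Thus a set of links with values $y$ contributes $\partial y$ to the vertex sums.

We need four lemmas. The first records two standard facts about flows. Part (b)
is the argument that converts modular flows into integer flows, as in Tutte's
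theorem~\cite{Tut54}.

\begin{roundlem}
Let $J$ be a multigraph on $V$, and let $c>0$.
\begin{enumerate}
\item[(a)] If $\xi\in\R^V$ satisfies $|\xi(S)|\le c\,d_J(S)$ for all
$S\subseteq V$, then $\xi=\partial g$ for some real function $g$ with
$\|g\|_\infty\le c$.
\item[(b)] If real functions $g$ and $y_0$ satisfy
$\partial g\equiv\partial y_0\pmod c$, then there is a function $y$ with
$\partial y=\partial g$, $y\equiv y_0\pmod c$, and $\|y-g\|_\infty<c$.
\end{enumerate}
\end{roundlem}
\begin{proof}
Part (a) is the supply--demand form of the max-flow min-cut theorem. In (b), the
function $(g-y_0)/c$ has an integer boundary. By the integrality theorem for
flows, we can round each of its values up or down to get an integer function $h$
with the same boundary. Let $y=y_0+ch$. (For both theorems,
see~\cite[Chapter~11]{Sch03}.)
\end{proof}

The second lemma is of a kind used by Thomassen~\cite{Tho08} for path
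decompositions. Its proof uses three known facts. First, a $2\ell$-edge-connected
multigraph has $\ell$ edge-disjoint spanning trees~\cite{NW61,Tut61}. Second, if a
vertex set $Z$ meets each component of a forest in an even number of vertices,
then $Z$ is the set of odd-degree vertices of some subgraph of the forest. The
third is Lov\'asz's splitting theorem~\cite[Problem~6.53]{Lov79}. Let
$\lambda\ge2$, and let $v$ have even degree in a $\lambda$-edge-connected
multigraph with at least three vertices. Then the edges at $v$ can be paired so
that deleting $v$, and adding an edge $uw$ for each pair $uv,vw$, gives a
$\lambda$-edge-connected multigraph.

\begin{treelem}
Let $\ell\ge1$, and let $H$ be an $(8\ell+6)$-edge-connected bipartite graph with
parts $A$ and $B$. Then $H$ contains a spanning tree, $\ell$ sets of links that
each form a tree with vertex set $A$, and $\ell$ sets of links that each form a
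tree with vertex set $B$, with no edge of $H$ used twice.
\end{treelem}
\begin{proof}
Take $4\ell+3$ edge-disjoint spanning trees, and set one aside. Form the union of
$2\ell+1$ of the others. By deleting edges from just one of these trees, we make
all degrees even, and the graph stays $2\ell$-edge-connected. Now split off the
vertices of $B$ one at a time. Since $B$ is independent, we get a
$2\ell$-edge-connected multigraph on $A$ whose edges are edge-disjoint links. It
has $\ell$ edge-disjoint spanning trees. The last $2\ell+1$ trees of $H$ give the
trees on $B$ in the same way.
\end{proof}

The third lemma lets us prescribe vertex sums modulo a prime. From now on, let
\[
k=10^4\qquad\text{and}\qquad M=10^{15}.
\]
For a prime $p\equiv1\pmod{2M}$, let $L=(p-1)/(2M)$. A \emph{class} is a coset of
the subgroup of index $M$ in $\Z_p^*$. Each class has $2L$ elements and is closed
under negation. We estimate the Fourier coefficients of a random bijection, a
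method developed by Eberhard, Manners, and Mrazovi\'c~\cite{EMM19}. Since we have
$k$ independent bijections, crude estimates suffice.

\begin{reslem}
Let $p\equiv1\pmod{2M}$ be a sufficiently large prime, and let $C_1,\ldots,C_k$ be
classes. Let $F$ be a multigraph on $V$ whose edges are partitioned into sets
$F_1,\ldots,F_k$ of size $L$, where the components of each $(V,F_i)$ have the
same vertex sets as those of $F$. If $b\in\Z_p^V$ sums to zero on each component
of $F$, then there is $\rho:E(F)\to\Z_p$ such that $\partial\rho=b$ and
$\{\pm\rho(e):e\in F_i\}=C_i$ for all $i$.
\end{reslem}
\begin{proof}
Let $R_i$ contain one element from each pair $\{x,-x\}\subseteq C_i$.
Independently for each $i$, map $F_i$ to $R_i$ by a uniformly random bijection, and
multiply the values by independent uniform signs. Call the result $\rho$. Let
$\zeta=\exp(2\pi\sqrt{-1}/p)$, and for $\chi\in\Z_p^{F_i}$ let
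$\varphi_i(\chi)=\E\,\zeta^{\sum_e\chi(e)\rho(e)}$. We claim that
\begin{equation}\label{moment}
\sum_{\chi\ne0}|\varphi_i(\chi)|^k\le\frac12 .
\end{equation}

We first deduce the lemma from this claim. Form $V'$ from $V$ by deleting one
vertex from each component of $F$. Then $\partial\rho=b$ if and only if these
vectors agree on $V'$. For $\theta\in\Z_p^V$ supported on $V'$, define
$\chi_i^\theta(uw)=\theta(u)-\theta(w)$ for $uw\in F_i$. Fourier inversion gives
\[
p^{|V'|}\Pr(\partial\rho=b)=\sum_\theta\zeta^{-\theta\cdot b}
\prod_{i=1}^k\varphi_i(\chi_i^\theta).
\]
The term with $\theta=0$ equals $1$. Each linear map $\theta\mapsto\chi_i^\theta$
is injective, by the hypothesis on components. Since
$\prod_i|\varphi_i|\le\frac1k\sum_i|\varphi_i|^k$, the other terms have total
absolute value at most $1/2$ by~\eqref{moment}. So the probability is positive.

To prove~\eqref{moment}, fix $i$ and omit it from the notation. Let
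$\eta(a)=\sum_{x\in C}\zeta^{ax}$. This function is constant on each class, and
$\sum_a|\eta(a)|^2=2Lp$. Hence $|\eta(a)|\le\sqrt p$ for $a\ne0$; that is,
\begin{equation}\label{gauss}
\Bigl|\sum_{x\in R}\cos(2\pi ax/p)\Bigr|\le\frac{\sqrt p}{2}
\qquad\text{for }a\in\Z_p^*.
\end{equation}
Suppose that $\chi$ has exactly $j\ge1$ nonzero entries, say $a_1,\ldots,a_j$.
Averaging over the signs gives
\[
\varphi(\chi)=\E\prod_{h=1}^j\cos(2\pi a_hx_h/p),
\]
where $(x_1,\ldots,x_j)$ is a uniformly random list of distinct elements of $R$.
The number of such lists is $(L)_j=L(L-1)\cdots(L-j+1)\ge(L/\ee)^j$. Note also
that $p\le3ML$. We make three estimates.

(1) Reveal $x_1,\ldots,x_{\lceil j/10\rceil}$ in turn. Given its predecessors,
each is uniform on at least $0.9L$ elements. By~\eqref{gauss}, we have
$\sum_{x\in R}\cos^2(2\pi a_hx/p)\le L/2+\sqrt p/4\le0.6L$, as $p$ is large. So
the conditional mean of $|\cos(2\pi a_hx_h/p)|$ is at most $\sqrt{2/3}$. Bounding
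the other cosines by $1$ gives
\[
|\varphi(\chi)|\le(2/3)^{j/20}\le\ee^{-j/50}.
\]

(2) For a list $x\in R^j$, add up the signs of the permutations of its
coordinates that fix it. The result is $1$ if the entries are distinct, and $0$
otherwise. Insert this identity in the formula for $\varphi(\chi)$. For each
permutation, the sum over the lists that it fixes factors over its cycles. A
fixed point contributes at most $\sqrt p/2$ in absolute value,
by~\eqref{gauss}, and a longer cycle contributes at most $L$. So the exponential
formula for permutations gives, for $0<z\le1/2$,
\[
(L)_j|\varphi(\chi)|\le\frac{j!}{z^j}
\exp\Bigl(\frac{\sqrt p}{2}z+L\sum_{h\ge2}\frac{z^h}{h}\Bigr)
\le\frac{j^j}{z^j}\exp\Bigl(\frac{\sqrt p}{2}z+Lz^2\Bigr).
\]
Take $z=\sqrt{j/p}$, which is allowed since $j\le L\le p/4$. The right side is
then at most $(\ee\sqrt{jp}\,)^j$, so
\[
|\varphi(\chi)|^2\le(\ee^4jp/L^2)^j\le(164Mj/L)^j.
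\]

(3) The restriction of $\rho$ to $j$ given edges is uniform on $2^j(L)_j$ points
of $\Z_p^j$. By Parseval's identity, the sum of $|\varphi(\chi)|^2$ over all
$\chi$ supported on these edges is $p^j/(2^j(L)_j)$. So the sum of
$|\varphi(\chi)|^2$ over all $\chi$ with exactly $j$ nonzero entries is at most
\[
\binom Lj\frac{p^j}{2^j(L)_j}\le(12ML/j)^j.
\]

Write $|\varphi|^k=|\varphi|^{k-4}|\varphi|^2|\varphi|^2$, and apply (1), (2),
and (3) to the three factors. The vectors with $j$ nonzero entries contribute at
most $(2000M^2\ee^{-(k-4)/50})^j\le3^{-j}$ to the sum in~\eqref{moment}. Summing
over $j\ge1$ proves the claim.
\end{proof}

Our last lemma will be used to correct errors that are multiples of $2p$. It
relies on the following result~\cite[Theorem~1.4 and Corollary~1.5]{MSS15}, in
which $\preceq$ is the positive semidefinite order.

\begin{mss}
Let $\epsilon>0$, and let $r$ be a positive integer.
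\begin{enumerate}
\item[(a)] Let $v_1,\ldots,v_N$ be independent, finitely supported random vectors
in a Euclidean space, with $\sum\E\,v_iv_i^T=I$ and $\E\|v_i\|^2\le\epsilon$ for
all $i$. With positive probability, $\sum v_iv_i^T\preceq(1+\sqrt\epsilon)^2I$.
\item[(b)] Let $v_1,\ldots,v_N$ be vectors with $\sum v_iv_i^T\preceq I$ and
$\|v_i\|^2\le\epsilon$ for all $i$. They can be partitioned into $r$ parts, each
satisfying $\sum v_iv_i^T\preceq(r^{-1/2}+\sqrt\epsilon)^2I$.
\end{enumerate}
\end{mss}

In~\cite{MSS15}, part (b) assumes that $\sum v_iv_i^T=I$; we can always reach
this case by adding short vectors. Its use to find a thin spanning subgraph when
effective resistances are small, as for $Q$ below, is known; see Harvey and
Olver~\cite{HO14}.

By a \emph{star} we mean a copy of $K_{1,4}$. For a family $\MC$ of stars, let
$n_\MC(S)$ count the stars in $\MC$ that have leaves both inside and outside $S$.

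\begin{starlem}
There is a constant $c_0$ with the following property. Given $q\ge c_0n$ stars on
an $n$-element vertex set $V$, we can choose disjoint subfamilies $\MD$ and
$\MX$, an ordering $s_1,s_2,s_3,s_4$ of the leaves of each $s\in\MD$, and a
multigraph $Q$ on $V$ such that:
\begin{enumerate}
\item[(a)] $|\MX|\ge10^{-8}q$;
\item[(b)] the leaves of each star in $\MD\cup\MX$ lie in one component of $Q$;
\item[(c)] if $D$ is the multigraph with edges $s_1s_2$ and $s_3s_4$ for all
$s\in\MD$, then
\[
2d_Q(S)+3n_\MX(S)+\tfrac15n_\MD(S)\le d_D(S)\qquad\text{for all }S\subseteq V.
\]
\end{enumerate}
\end{starlem}
\begin{proof}
Let $\epsilon=10^{-8}$. Form a multigraph $\Gamma$ on $V$ by placing a copy of
$K_4$ on the leaves of each star. As long as some edge of $\Gamma$ has effective
resistance greater than $\epsilon$, discard its star and delete the corresponding
$K_4$.

To bound the number of steps, let $\tau$ count the maximal spanning forests of
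$\Gamma$. Initially $\tau\le\sum_{i\le n}\binom{6q}{i}\le(6\ee q/n)^n$, and
always $\tau\ge1$. By Kirchhoff's theorem, the resistance of an edge is the
fraction of these forests that contain it. The edge that causes a step lies in a
$K_4$, so it is not a bridge, and deleting it multiplies $\tau$ by less than
$1-\epsilon$. Deleting further edges never increases $\tau$ (deleting a bridge
leaves $\tau$ unchanged). So there are at most $\epsilon^{-1}n\ln(6\ee q/n)$
steps, which is at most $q/2$ when $c_0$ is large.

Let $\MC$ be the family of remaining stars, let $\Gamma$ be the final
multigraph, and let $\ML$ be its Laplacian. We work in the range of $\ML$, where
$\ML$ is invertible, and write $\tilde h=\ML^{-1/2}h$. If $h=\one_u-\one_w$ for an
edge $uw$ of $\Gamma$, then $\|\tilde h\|^2$ is the resistance of $uw$, so it is
at most $\epsilon$. For any collection of vectors $h$ in this space,
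\begin{equation}\label{cuts}
\sum\tilde h\tilde h^T\preceq cI\quad\text{implies}\quad
\sum h(S)^2\le c\,d_\Gamma(S)\ \text{ for all }S\subseteq V.
\end{equation}
The leaves of a star $s$ can be split into two pairs in three ways. For the $i$th
way, let $h_{s,i}$ equal $1$ on one pair, $-1$ on the other, and $0$ elsewhere.
Then $\sum_{i=1}^3h_{s,i}h_{s,i}^T$ is the Laplacian of the $K_4$ belonging to
$s$. Each $h_{s,i}$ is a sum of two edge vectors, so
$\|\tilde h_{s,i}\|^2\le4\epsilon$. We apply the Marcus--Spielman--Srivastava
Theorem in three ways.

First, apply part (a) to the vectors $\sqrt3\,\tilde h_{s,i}$, where $i$ is
chosen uniformly and independently for each $s\in\MC$. Since
$(1+\sqrt{12\epsilon})^2/3<1/2$, we get one vector $h_s$ for each star such that
$\sum_sh_s(S)^2\le d_\Gamma(S)/2$ for all $S$. Order the leaves so that
\[
h_s=\one_{s_1}+\one_{s_2}-\one_{s_3}-\one_{s_4},
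\]
and let $D^*$ have edges $s_1s_2$ and $s_3s_4$ for all $s\in\MC$. Up to sign, the
other two vectors of $s$ are $(\one_{s_1}-\one_{s_2})\pm(\one_{s_3}-\one_{s_4})$.
Hence $d_\Gamma(S)=\sum_sh_s(S)^2+2d_{D^*}(S)$, and so
$d_{D^*}(S)\ge d_\Gamma(S)/4$.

Second, apply part (b) with $r=200$ to the normalized edge vectors of $\Gamma$,
whose outer products sum to $I$. Let $Q$ consist of the edges in one part. Each
part has sum at most $cI$, where $c=(200^{-1/2}+10^{-4})^2<1/199$. So
$d_Q(S)\le d_\Gamma(S)/199$, by~\eqref{cuts}. Subtracting the other $199$ parts
from $I$ shows that the Laplacian of $Q$ is at least $(1-199c)\ML$. Hence $Q$
connects each component of $\Gamma$, which gives (b).

Third, for each $i\in\{1,2,3\}$, apply part (b) with $r=200$ to the vectors
$\tilde h_{s,i}$ with $s\in\MC$. Each part has sum at most $(4/200)I$. Let $\MX$
be a largest cell in the common refinement of these three partitions of $\MC$.
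Then $|\MX|\ge q/(2\cdot200^3)$, which gives (a). A star counted by $n_\MX(S)$ has
at least three edges of its $K_4$ leaving $S$. So by~\eqref{cuts},
\[
3n_\MX(S)\le\sum_{s\in\MX}\sum_{i=1}^3h_{s,i}(S)^2\le\frac{3}{50}d_\Gamma(S).
\]

Let $\MD=\MC\setminus\MX$. Then
$d_D(S)\ge d_{D^*}(S)-2n_\MX(S)\ge0.21\,d_\Gamma(S)$. Also
$n_\MD(S)\le d_\Gamma(S)/3$, so the left side in (c) is at most
$(\frac2{199}+\frac3{50}+\frac1{15})d_\Gamma(S)\le0.14\,d_\Gamma(S)$.
\end{proof}

We can now state and prove the theorem.

\begin{mainthm}
There is a constant $K$ such that the following holds. Let $G$ be a
$K$-edge-connected graph with vertex set $V$ and $m\ge1$ edges. Let
$\sigma:V\to\Z$ satisfy
\[
\sigma(V)=m(m+1)\qquad\text{and}\qquad
\sum_{v\in V}\Bigl|\sigma(v)-\frac{d(v)(m+1)}2\Bigr|\le m.
\]
Then $G$ has a labeling with vertex sums $\sigma$ if and only if $V$ has no
partition into sets $A$ and $B$ such that either
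\begin{enumerate}
\item[(i)] no edge lies inside $A$ or inside $B$, and $\sigma(A)\ne\sigma(B)$; or
\item[(ii)] exactly one edge lies inside each of $A$ and $B$, and
$\sigma(A)=\sigma(B)$.
\end{enumerate}
\end{mainthm}
\begin{proof}
For a partition into $A$ and $B$, let $E_A$ and $E_B$ be the sets of edges inside
$A$ and inside $B$. If a labeling $f$ has vertex sums $\sigma$, then
$\sigma(A)-\sigma(B)=2f(E_A)-2f(E_B)$. This rules out (i) and (ii).

For the converse, let $n=|V|$. Since $m\ge Kn/2$, by taking $K$ large we may
assume that both $m$ and $m/n$ exceed any given constant. It is convenient to
replace each label $i$ by $2i-(m+1)$. The label set and the desired vertex sums
become
\[
\Lambda=\{\lambda\in\Z:|\lambda|<m,\ \lambda\equiv m+1\!\!\pmod2\}
\qquad\text{and}\qquad\beta(v)=2\sigma(v)-(m+1)d(v).
\]
Thus
\begin{equation}\label{beta}
\beta(V)=0,\qquad\|\beta\|_1\le2m,\qquad\beta(v)\equiv(m+1)d(v)\pmod2.
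\end{equation}

Fix a partition into $A$ and $B$ with as many edges between the parts as
possible. Call these edges \emph{crossing} and the others \emph{inner}. At least
half of the edges leaving any set $S$ are crossing, since otherwise moving each
vertex of $S$ to the opposite part would improve the partition. So the crossing
edges form a spanning subgraph with edge-connectivity at least $K/2$. Let $t$ be
the number of inner edges. If $t\le k$, then we call $A$ and $B$ the
\emph{sides}. If $t>k$, then $V$ is the only side.

The plan is as follows. We first label a bounded number of edges, so that the
sums still needed add up to zero on each side. We divide the other edges into one
long trail, two sets of links $F$ and $X$, and a family of stars. Labeling the
trail leaves a total error of $O(m)$. The links of $F$ make every vertex sum
correct modulo $2p$, for a prime $p$ of order $m$. We control the residues that
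they use, but not the exact labels, so the links of $X$ take the labels that $F$
leaves over. Finally, we remove the remaining error by exchanging labels within
the stars.

\medskip\noindent\emph{Step 1: Balancing the sides.}
We label a set $E_0$ of at most $2k+1$ edges bijectively with a set
$\Lambda_0\subseteq\Lambda$, where $\Lambda_0=-\Lambda_0$, and $0\in\Lambda_0$ if
$m$ is odd. If $t\le k$, then $E_0$ will contain all inner edges. The vector
$\alpha_0$ of vertex sums from $E_0$ will satisfy
\begin{equation}\label{alpha}
\|\alpha_0\|_1\le10m,\qquad\text{and}\qquad
\alpha_0(S)=\beta(S)\text{ for each side }S.
\end{equation}
If $t>k$, then we label one crossing edge with $0$ when $m$ is odd, and label
nothing when $m$ is even.

Suppose that $t\le k$. We first give the inner edges distinct labels
$f(e)\in\Lambda$ with
\begin{equation}\label{inner}
f(E_A)-f(E_B)=\beta(A).
\end{equation}
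By~\eqref{beta}, we have $|\beta(A)|\le m$ and
$\beta(A)\equiv(m+1)(m-t)\equiv(m+1)t\pmod2$. If $|E_A|=|E_B|$, then the degrees
in $A$ sum to $m$, so $\beta(A)=\sigma(A)-\sigma(B)$. Hence, if $t=0$,
then~\eqref{inner} holds because (i) fails. If $t=1$, then the required label
$\pm\beta(A)$ lies in $\Lambda$. If $|E_A|=|E_B|=1$, then $\beta(A)$ is even, and
it is nonzero because (ii) fails. So it is a difference of two distinct labels.

In every other case, two inner edges $e$ and $e'$ lie in the same part. Give the
other inner edges distinct labels of absolute value at most $k$.
Now~\eqref{inner} requires that $f(e)+f(e')=a$ for some even integer $a$ with
$|a|\le m+k^2$. There are $m-|a|/2\ge m/3$ ordered pairs of labels with sum $a$.
At most $2k+1$ of them have equal entries or contain a label already used, so we
can choose a suitable pair.

Let $\Lambda_0$ consist of the labels used, their negatives, and $0$ if $m$ is
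odd. Put the unused labels of $\Lambda_0$ on arbitrary crossing edges. The
absolute values of the labels in $\Lambda_0$ total at most $4m+2k^2\le5m$, so
$\|\alpha_0\|_1\le10m$. Also $\alpha_0(A)+\alpha_0(B)=0$, and
$\alpha_0(A)-\alpha_0(B)=2\beta(A)$ by~\eqref{inner}. This proves~\eqref{alpha}.

In all cases an even number of edges remain unlabeled. If a link or star avoids
$E_0$, then its ends or leaves lie in a single side.

\medskip\noindent\emph{Step 2: Dividing the edges.}
If $t>k$, then choose $k+1$ inner edges, and extend them to edge-disjoint links
using crossing edges outside $E_0$. Each of these links joins $A$ to $B$. In
either case, apply the Tree Lemma with $\ell=k+1$ to the graph of unused crossing
edges. Pair each tree on $A$ with a tree on $B$, and when $t>k$ join the two by
one of the links just chosen. We get a spanning tree $W$ of $G$ and forests of
links $T_0,\ldots,T_k$. They share no edge of $G$ with each other or with $E_0$,
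and the components of each $T_i$ are the sides.

By the prime number theorem for arithmetic progressions, there is a prime
$p\equiv1\pmod{2M}$ with $m/6\le p\le m/3$. Let $L=(p-1)/(2M)$ and
$q=\lfloor p/40\rfloor$. Since $m/n$ is large,
\[
L\ge2n,\qquad q\ge c_0n,\qquad 2kL\le10^{-11}p\le10^{-8}q.
\]
So far we have used $O(kn)$ edges, and any set of more than $3n/2$ edges contains
a star. So we can greedily choose $q$ edge-disjoint stars among the unused edges.
Apply the Star Lemma to get $\MD$, $\MX$, $D$, and $Q$. Keep the stars of $\MD$.
Keep one link from each of $2kL$ stars in $\MX$, and call this set of links $X$.
All other edges of the $q$ stars become unused again. (The multigraph $Q$ serves
only in the analysis; it occupies no edges of $G$.)

Form $G'$ from $G$ by deleting the edges of $E_0$, of $T_1,\ldots,T_k$, of $X$,
and of the stars in $\MD$. Then $G'$ has an even number of edges. Each side
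contains an even number of vertices of odd degree in $G'$, since the degrees in
that side sum to $|E(G')|$ or $2|E(G')|$. Deleting a link changes the parity of
the degree only at its ends. So we can make all degrees in $G'$ even by deleting
a set of links $T'\subseteq T_0$. The resulting graph contains $W$, so it has an
Euler tour. The length of this tour is even and at least $m/2$.

Start with $F_1=T_1\cup T'$ and $F_i=T_i$ for $2\le i\le k$. Each of these sets
has fewer than $2n$ links. Cut an initial segment of the tour into links, and
distribute them so that each $F_i$ has exactly $L$ links. Let
$F=F_1\cup\cdots\cup F_k$, and let $P$ be the rest of the tour. Now $P$ is a trail
of even length, and $E(G)$ is partitioned among $E_0$, $F$, $X$, $\MD$, and $P$.

\medskip\noindent\emph{Step 3: Dividing the labels.}
Choose distinct classes $C_1,\ldots,C_k$ that contain no residue modulo $p$ of a
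label in $\Lambda_0$, and let $C$ be their union. Let
\[
\Lambda_1=\{\lambda\in\Lambda:|\lambda|<3p,\ (\lambda\bmod p)\in C\}.
\]
Since $3p\le m$, each of the $2kL$ residues in $C$ belongs to exactly three
labels in $\Lambda_1$. So $\Lambda_1$ consists of $3kL$ pairs of opposite labels.
We reserve them for the $3kL$ links of $F\cup X$.

For the stars $s\in\MD$, choose distinct integers $c_s\equiv m\pmod2$ with
$0<c_s\le p/10$, avoiding the residues in $C$ and the residues of $\Lambda_0$.
There are at least $p/20-1-2kL-(2k+1)\ge q$ candidates, so this is possible. The
numbers $\pm c_s\pm p$ are distinct labels outside $\Lambda_0\cup\Lambda_1$. We
reserve these four labels for $s$. Given any $z:E(D)\to\{p,-p\}$, we can label
the edges from the center of $s$ to $s_1,s_2,s_3,s_4$ with
\[
c_s+z(s_1s_2),\qquad c_s-z(s_1s_2),\qquad-c_s+z(s_3s_4),\qquad-c_s-z(s_3s_4),
\]
respectively. This uses each reserved label once and contributes $0$ at the
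center. Together, the stars contribute $\gamma+\partial z$ to the vertex sums,
where
\[
\gamma=\sum_{s\in\MD}c_s(\one_{s_1}+\one_{s_2}-\one_{s_3}-\one_{s_4}).
\]

\medskip\noindent\emph{Step 4: Labeling the trail.}
Write $P=v_0v_1\cdots v_{2h}$. The labels not yet used or reserved are
$\pm\lambda_1,\ldots,\pm\lambda_h$, for some $0<\lambda_1<\cdots<\lambda_h$. We
put $\lambda_1,-\lambda_1,\lambda_2,-\lambda_2,\ldots$ on the successive edges of
$P$. This alternation of high and low labels along a trail is the one used by
Cranston~\cite{Cra13} for antimagic labelings; see also~\cite{Che06,HR90}. The
trail contributes
\[
\alpha_P=\lambda_1\one_{v_0}+\sum_{i=1}^{h-1}(\lambda_{i+1}-\lambda_i)\one_{v_{2i}}
-\lambda_h\one_{v_{2h}}.
\]
So $\|\alpha_P\|_1\le2\lambda_h\le2m$, whatever the gaps between the $\lambda_i$.
We have given values to the successive links of $P$, so $\alpha_P$ sums to zero
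on each side.

Let $\delta=\beta-\alpha_0-\alpha_P$. It remains to find values $y$ on $F$ and
$x$ on $X$ that together use each label of $\Lambda_1$ once, and a function
$z:E(D)\to\{p,-p\}$, such that
\begin{equation}\label{goal}
\partial y+\partial x+\partial z+\gamma=\delta.
\end{equation}
By~\eqref{beta} and~\eqref{alpha}, the vector $\delta$ sums to zero on each side,
and $\|\delta\|_1\le14m$. Hence $|\delta(S)|\le7m\le42p$ for all $S$. If $S$ is a
union of sides, then $\delta(S)=0$; otherwise $d_F(S)\ge k$. So part (a) of the
Rounding Lemma gives a real function $g$ on $F$ with
\[
\partial g=\delta\qquad\text{and}\qquad\|g\|_\infty\le p.
\]

\medskip\noindent\emph{Step 5: Solving~\eqref{goal} modulo $2p$.}
Assign two links of $X$ to each of the $kL$ pairs of opposite residues in $C$.
Give each $e\in X$ a provisional value $x_0(e)\in\Lambda_1$ whose residue lies in
its assigned pair. Let $z_0$ equal $p$ on every edge of $D$, and let
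\[
\omega=\partial x_0+\partial z_0+\gamma.
\]
This integer vector sums to zero on each side. The Residue Lemma gives
$\rho:F\to\Z_p$ with $\partial\rho\equiv\delta-\omega\pmod p$, such that each
pair of opposite residues in $C$ contains $\rho(e)$ for exactly one $e\in F$.
Choose provisional values $y_0(e)\in\Lambda_1$ with residues $\rho(e)$.

The provisional values may repeat labels. Still, every edge of $G$ now carries an
integer congruent to $m+1$ modulo $2$. So by~\eqref{beta}, the resulting vertex
sums agree with $\beta$ modulo $2$. They also agree modulo $p$, and therefore
\begin{equation}\label{mod}
\partial y_0+\omega\equiv\delta\pmod{2p}.
\end{equation}

\medskip\noindent\emph{Step 6: Solving~\eqref{goal} exactly.}
By part (b) of the Star Lemma, $\omega$ sums to zero on each component of $Q$. So
$\omega=\partial\psi_0$ for some integer function $\psi_0$ on $E(Q)$. Consider
the multigraph on $V$ whose edge set is the disjoint union of $F$ and $E(Q)$.
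By~\eqref{mod}, the functions $(g,0)$ and $(y_0,\psi_0)$ on it have congruent
boundaries modulo $2p$. Part (b) of the Rounding Lemma gives
$(y,\psi)\equiv(y_0,\psi_0)\pmod{2p}$ with
\[
\partial y+\partial\psi=\delta,\qquad\|y\|_\infty<3p,\qquad\|\psi\|_\infty<2p.
\]
In particular, each $y(e)$ lies in $\Lambda_1$ and has residue $\rho(e)$. We give
the links of $F$ the values $y$.

For each pair of opposite residues in $C$, the set $\Lambda_1$ contains three
pairs of opposite labels with these residues, and $F$ has used exactly one of
them. Give the other two pairs to the two assigned links of $X$. Choose the sign
of each value $x(e)$ so that $x(e)\equiv x_0(e)\pmod p$. All labels have the same
parity, so $x\equiv x_0\pmod{2p}$. Every label of $\Lambda_1$ has now been used once.

Let $\xi=\partial\psi-\partial x-\gamma$. Then
$\xi\equiv\omega-\partial x_0-\gamma=\partial z_0\pmod{2p}$. Recall that
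$\|x\|_\infty<3p$ and $c_s\le p/10$. By part (c) of the Star Lemma, every
$S\subseteq V$ satisfies
\[
|\xi(S)|\le2p\,d_Q(S)+3p\,n_\MX(S)+\frac p5\,n_\MD(S)\le p\,d_D(S).
\]
By part (a) of the Rounding Lemma, $\xi$ is the boundary of a real function on
$E(D)$ bounded by $p$ in absolute value. By part (b), we have $\xi=\partial z$
for some $z\equiv z_0\pmod{2p}$ with $\|z\|_\infty<3p$. So every value of $z$ is
$p$ or $-p$, and we use $z$ to label the stars. Now every label of $\Lambda$ is
used exactly once, and
\[
\partial y+\partial x+\partial z+\gamma=\partial y+\partial\psi=\delta,
\]
which is~\eqref{goal}.
\end{proof}

Taking $\sigma(v)=d(v)(m+1)/2$ shows that a $K$-edge-connected graph is
degree-magic if and only if these numbers are integers and the graph is not
exceptional. Indeed, for any partition with $|E_A|=|E_B|$, this choice has
$\sigma(A)=\sigma(B)$. For regular graphs we also get the best possible labeling
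in the remaining cases.

\begin{cor}
Let $G$ be a $K$-edge-connected $d$-regular graph with $n\ge2$ vertices and $m$
edges, and let $\mu=d(m+1)/2$. Then $G$ is supermagic if and only if $G$ is not
exceptional and either $d$ is even or $n\equiv2\pmod4$. More precisely, the
minimum of $\sum_v(\sigma(v)-\mu)^2$ over the vertex sums $\sigma$ of all
labelings equals
\[
\begin{cases}
n/4&\text{if $\mu$ is not an integer,}\\
2&\text{if $\mu$ is an integer and $G$ is exceptional,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}
\begin{proof}
The first statement, and with it the third case, follows from the preceding
paragraph. Vertex sums are integers with average $\mu$, so the lower bounds in
the first two cases follow as well.

We may assume that $K\ge5$. Then $V$ has at most one partition into two parts
with at most two edges inside the parts in total. To see this, suppose that
$\{A,B\}$ and $\{A',B'\}$ are two such partitions. Each edge leaving
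$A\triangle A'$ lies inside a part of one of them, so this cut has at most four
edges, a contradiction. If $G$ is bipartite or exceptional, then let $\{A,B\}$ be
this unique partition; by regularity, $|A|=|B|$.

If $\mu$ is not an integer, then $4$ divides $n$. Let $\sigma$ equal $\mu+1/2$ on
half of the vertices and $\mu-1/2$ on the rest. If $G$ is bipartite, then put
$n/4$ of the larger values in each part. If $G$ is exceptional, then put all of
them in $A$. If instead $\mu$ is an integer and $G$ is exceptional, then let
$\sigma$ equal $\mu+1$ at one vertex of $A$, $\mu-1$ at one vertex of $B$, and
$\mu$ elsewhere. In each case the Main Theorem gives a labeling with vertex sums
$\sigma$.
\end{proof}

The two applications in the introduction follow quickly. A connected
vertex-transitive graph of degree $d$ is $d$-edge-connected~\cite{Mad71}. For
$d\ge K$ it is not exceptional, since by the uniqueness just proved every
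automorphism would preserve the set of four ends of the two inner edges. For
fixed $d\ge K$, with probability tending to $1$, a uniformly random $d$-regular
graph is $d$-connected~\cite{Wor81} and has least eigenvalue at least
$-2\sqrt{d-1}-o(1)$~\cite{Fri08}. It is then not exceptional, since the $\pm1$
vector of an exceptional partition has Rayleigh quotient $-d+8/n$. In both
settings, the graph is supermagic exactly when $d$ is even or $n\equiv2\pmod4$.

Large degree alone cannot replace the connectivity hypothesis. For large even
$d$, delete an edge $ab$ from $K_{d,d}$ and an edge $uw$ from $K_{d+1}$, and add
the edges $au$ and $bw$. The resulting $d$-regular graph has neither of our two
obstructions, yet equal vertex sums would force $au$ and $bw$ to have the same
label. Our proof gives a very large value of $K$, which we have not computed.
Problem~\ref{prob} remains open for graphs of smaller edge-connectivity, and in
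particular for cubic graphs.

\end{document}
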